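\documentclass[reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Positive convolution structures for two-parameter families of Heckman-Opdam hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove positive product formulas for the Heckman-Opdam hypergeometric functions of type $BC_q$ for three new sets of multiplicities $(k_1,k_2,k_3)$. For $k_3=1$ we admit every $k_2\geq 0$, with $k_1$ above an explicit bound. This set contains the complex series of R\"osler and its extension by Voit. For $k_3=\frac12,1,2$ we obtain three continuous series on the root system $C_q$. For the root system $B_2=C_2$ we admit every pair of non-negative multiplicities of which at least one is $\geq\frac12$. The formulas yield probability-preserving convolution algebras and hypergroups on the Weyl chamber.
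\end{abstract}

\section{Introduction}

The hypergeometric functions of Heckman and Opdam (\cite{HS}, \cite{O}) interpolate the spherical functions of non-compact Riemannian symmetric spaces by letting the root multiplicities vary continuously. Spherical functions satisfy a positive product formula, and it is a long-standing question whether this property survives the interpolation. In rank one it does, by the work of Flensted-Jensen and Koornwinder \cite{FJK} on Jacobi functions. In higher rank, McSwiggen and Sahi \cite{MS} have recently found a positive Laplace-type representation for all non-negative multiplicities, but the question of the product formula remains open.

The first continuous families in higher rank are due to R\"osler \cite{R2}. Write $k=(k_1,k_2,k_3)$ for the multiplicities of the short, long and middle roots of $BC_q$. By analytic continuation from Grassmann manifolds, she obtained positive product formulas and hypergroups for
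\[ k=\bigl(k_1,\tfrac{d-1}{2},\tfrac d2\bigr),\qquad k_1>\tfrac d2(q-1),\quad d=1,2,4.\]
Voit \cite{V} derived a product formula for $k_3=1$ and general $k_2$. It has an oscillating factor. He proved positivity for $|k_2-\frac12|\leq 1/q$ and left the other cases open. Compact analogues are treated in \cite{RR} and \cite{RV}. To our knowledge, these are all the multiplicities of type $BC_q$, $q\geq2$, for which positivity is known, apart from the geometric ones and those where the root system decomposes.

In this paper we establish positive product formulas for the following multiplicities $k\geq 0$, where $q\geq 2$:
\begin{enumerate}
\item[(A)] $k=(\alpha-\beta,\,\beta+\frac12,\,1)$ with $\alpha>q-1$ and $4\alpha\geq q|\beta|\,(q+2|\beta|)$;
\item[(B)] $k=(0,k_2,\frac d2)$ with $d=1,2,4$ and $2k_2+1\in\{d,2d,\ldots,qd\}\cup(qd,\infty)$;
\item[(C)] $q=2$ and $k=(0,k_2,k_3)$ with $\max(k_2,k_3)\geq\frac12$.
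\end{enumerate}
The last inequality in (A) is automatic for $|\beta|\leq 1/q$. So (A) contains R\"osler's complex series and Voit's strip, and it allows every $k_2\geq0$ once $k_1$ is large. The series (B) are multivariable Gegenbauer functions. In (C), a change of coordinates turns $(0,k_2,k_3)$ into $(k_3,0,k_2)$. So (C) extends R\"osler's real series in rank two to an arbitrary middle multiplicity, and it answers the question for $B_2$ outside the square $(0,\frac12)^2$. We do not settle this square, nor the case of general $k$. R\"osler's quaternionic series, and her real series for $q\geq3$, lie outside our families.

For (A) we show that the phase in Voit's formula has small conditional variance. This is done by integration by parts in the manner of Stein \cite{Ste}, along an explicit vector field. For (B) we transfer R\"osler's Bessel convolutions on matrix cones \cite{R1} to the trigonometric setting. The transfer uses a Hermitian quadratic matrix polynomial whose roots are the two arguments of the product. It combines an idea from rank one, namely Bateman's change of variables as used by Koornwinder \cite{K}, with the factorization of quadratic pencils of Krein and Langer \cite{KL}. For (C) we apply the same construction to the Lorentz cones and continue in their dimension.

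Section \ref{prelim} fixes notation and reduces product formulas to the polynomial case. The families (A), (B) and (C) are treated in Sections \ref{secA}, \ref{secB} and \ref{secC}. Section \ref{hyper} contains the main theorem on the resulting convolution algebras, and a consequence for the Bessel functions of rational Dunkl theory.

\section{Hypergeometric functions of type $BC_q$}\label{prelim}

We use the conventions of \cite{R2}. The roots $\pm2e_i$, $\pm4e_i$ and $2(\pm e_i\pm e_j)$ in $\mathbb R^q$ carry the multiplicities $k_1,k_2,k_3\geq0$. Let $W$ be the Weyl group, $\rho$ the weighted half sum of positive roots, and
\[ C=\{t\in\mathbb R^q:\ t_1\geq\ldots\geq t_q\geq0\}.\]
The hypergeometric function $F(\lambda,k;t)$ is entire in $\lambda\in\mathbb C^q$ and analytic in $k$ and $t$. By Proposition 6.1 of \cite{O},
\begin{equation}\label{opdam}
|F(\lambda,k;t)|\leq |W|^{1/2}e^{|\re\lambda||t|}.
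\end{equation}
For a partition $\lambda$ with at most $q$ parts, the Jacobi polynomial $R_\lambda$ is defined by
\[ R_\lambda(\cosh 2t)=F(2\lambda+\rho,k;t).\]
Here and below, functions of one variable are applied componentwise. The $R_\lambda$ form a basis of the algebra $\mathcal S$ of symmetric polynomials, and their coefficients are rational in $k$; see \cite{HS}.

By a \emph{product measure} for $(k,t,s)$ we mean a finite positive measure $\delta_t*\delta_s$ on $\{z\in C: z_1\leq t_1+s_1\}$ such that
\begin{equation}\label{PF}
F(\lambda,k;t)F(\lambda,k;s)=\int_C F(\lambda,k;z)\,d(\delta_t*\delta_s)(z)\qquad\text{for all }\lambda\in\mathbb C^q.
\end{equation}
It has mass one because $R_0=1$, and it is unique by the Stone-Weierstrass theorem.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item[\rm(1)] It suffices to verify \eqref{PF} for the Jacobi polynomials.
\item[\rm(2)] The set of triples $(k,t,s)$ which have a product measure is closed, and the measure depends weakly continuously on the triple.
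\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue as in Section 4 of \cite{R2}. Put $\lambda=\rho+2\sum_j\zeta_j(e_1+\ldots+e_j)$. The difference of the two sides of \eqref{PF} is entire in $\zeta$ and vanishes on $\mathbb N_0^q$. By \eqref{opdam}, it becomes bounded on $\{\re\zeta_j\geq0\}$ after multiplication by $e^{-c\sum\zeta_j}$ with $c$ large. Carlson's theorem, applied in each variable, shows that it is zero.

(2) Along a convergent sequence of triples the supports stay in a compact set. Every weak limit point of the measures is a product measure for the limit triple.
\end{proof}

\section{Positivity of the product formula for $k_3=1$}\label{secA}

Let $k=(\alpha-\beta,\beta+\frac12,1)$ with $\alpha>q-1$, and write $\underline t={\rm diag}(t_1,\ldots,t_q)$. Let $\pi$ be the probability measure proportional to $\det(I-w^*w)^{\alpha-q}\,dv\,dw$ on $SU(q)\times\{w\in M_q(\mathbb C): w^*w<I\}$. For $t,s\in C$ put
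\[ D=\sinh\underline t\,w\sinh\underline s+\cosh\underline t\,v\cosh\underline s .\]
Define $z\in C$ by letting $\cosh z$ be the singular values of $D$; then $z_1\leq t_1+s_1$. Let $\chi$ be the continuous argument of $\det D$ which vanishes at $w=0$. Voit's formula (\cite{V}, Theorem 3.2) reads
\begin{equation}\label{voit}
F(\lambda,k;t)F(\lambda,k;s)=\int F(\lambda,k;z)\prod_{j=1}^q\Bigl(\frac{\cosh z_j}{\cosh t_j\cosh s_j}\Bigr)^{\beta}\cos(\beta\chi)\,d\pi .
\end{equation}
We have replaced $e^{i\beta\chi}$ by its real part, since complex conjugation of $(v,w)$ preserves $z$ and changes the sign of $\chi$. The values of $\chi$ can come close to $\pm q\pi/2$, so the integrand changes sign when $|\beta|>1/q$. We shall estimate the second moment of $\chi$ for given $z$.

Put $T_1=\tanh^2\underline t$, $T_2=v\tanh^2\underline s\,v^*$, $Y=\tanh\underline t\,w\tanh\underline s\,v^*$, and
\[ M=\begin{pmatrix}T_1&-Y\\-Y^*&T_2\end{pmatrix},\qquad
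N=\begin{pmatrix}I-T_1&I+Y\\I+Y^*&I-T_2\end{pmatrix}.\]
Then $\chi=\im\tr\log(I+Y)$, and $\cosh^2z$ is the spectrum of $N_{11}^{-1}N_{12}N_{22}^{-1}N_{21}$. In this way $t,s,z,\chi$ become functions on the open set $\mathcal O$ of all Hermitian matrices $M>0$ with $T_1,T_2<I$. On $\mathcal O$ we have $YY^*\leq T_1$ and $Y^*Y\leq T_2$, so $\|Y\|<1$. We give $\mathcal O$ the measure $dm=(\det M)^{\alpha-q}dM$. Conditionally on $(t,s)$, the law of $(z,\chi)$ under $m$ is its law under $\pi$.

For $0\leq r\leq1$ let $G=(I+rY)^{-1}$ and $E=YG$, so that $G=I-rE$. Put
\[ \gamma_1=i(T_1G^*E-ET_1G^*),\qquad \gamma_2=i(T_2GT_1G^*-E^*E),\qquad\gamma={\rm diag}(\gamma_1,\gamma_2).\]
Let $\xi_r$ be the vector field $\dot N=\gamma N+N\gamma^*$ on $\mathcal O$, and define the real functions
\[ \epsilon_r=\im\tr E,\qquad \varsigma_r=\tr(T_2GT_1G^*-E^*E).\]

\begin{lemma}\label{field}
The functions $t,s,z$ are constant along $\xi_r$, and
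\[ \xi_r\chi=-\varsigma_r,\qquad \xi_r\log\det M=2\epsilon_r,\qquad \dv_m\xi_r=2\epsilon_r\bigl(\alpha-r(1-r)\varsigma_r\bigr).\]
\end{lemma}

\begin{proof}
Block diagonal congruences of $N$ preserve $z$. We have
\[ -i\gamma_1=[T_1,E]-rT_1E^*E+rET_1E^*.\]
A product of two Hermitian matrices has real trace. Hence $\re\tr(\gamma_jT_j^n)=0$ for $j=1,2$ and all $n\geq0$, which shows that the spectra of $T_1$ and $T_2$ are preserved. Next, $\tr\gamma_1=0$ and $\tr\gamma_2=i\varsigma_r$, so $\xi_r\chi=\im\tr(\gamma_1+\gamma_2^*)=-\varsigma_r$.

With $\mathbf 1=\binom II$ we have $M=\mathbf 1\mathbf 1^*-N$ and $\gamma\mathbf 1=iM\binom{G^*E}{GT_1G^*}$. Therefore
\[ \xi_r\log\det M=2\re\tr\gamma-2\re\tr(M^{-1}\gamma\mathbf 1\mathbf 1^*)=2\im\tr(G^*E+GT_1G^*)=2\epsilon_r.\]

The Lebesgue divergence of $\xi_r$ is twice the real part of the complex divergence of $N\mapsto\gamma N$, where the four blocks of $N$ are independent variables. The map $X\mapsto AXB$ has trace $\tr A\tr B$, and $dE=G\,dY\,G$. Put $H=G(I+Y)=I+(1-r)E$. The complex divergence is then $2q\tr\gamma+i\sum c_{jl}$, where the blocks contribute
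\begin{align*}
c_{11}&=-q\tr(G^*E(I-T_1))+\tr E\,\tr(G^*(I-T_1)),\\
c_{12}&=\tr(T_1G^*G)\tr H-\tr G\,\tr(T_1G^*H),\\
c_{21}&=-r\tr(T_2GT_1G^*)\tr H^*-\tr G^*\tr(EH^*),\\
c_{22}&=-q\tr(GT_1G^*(I-T_2)).
\end{align*}
On inserting $G=I-rE$ and $H=I+(1-r)E$, one sees that $c_{12}$ cancels the terms of $c_{11}$ which contain $T_1$. The number $c_{22}$ is real. The remaining terms have imaginary part $-q\epsilon_r+r(1-r)\varsigma_r\epsilon_r$. So the Lebesgue divergence is $2\epsilon_r(q-r(1-r)\varsigma_r)$, and the density of $m$ adds $2(\alpha-q)\epsilon_r$.
\end{proof}

\begin{lemma}\label{bounds}
On $\mathcal O$ we have
\[ \int_0^1|\varsigma_r|\,dr\leq2q,\qquad \int_0^1r(1-r)|\varsigma_r\epsilon_r|\,dr\leq\frac{q^2}{2\sqrt2}.\]
\end{lemma}

\begin{proof}
Let $n_r=\tr(G^*G-E^*E)$. From $YY^*\leq T_1\leq I$ and $Y^*Y\leq T_2\leq I$ we get
\[ 0\leq n_r-\varsigma_r\leq\tr(G(I-T_1)G^*)+\tr(G^*(I-T_2)G)\leq2n_r .\]
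Thus $|\varsigma_r|\leq n_r$. The matrix $U_r=(rI+Y)G$ satisfies
\[ I-U_r^*U_r=(1-r^2)(G^*G-E^*E),\qquad \partial_rU_r=G^2-E^2 .\]
The first identity gives $n_r\leq q/(1-r^2)$. With $\im X=(X-X^*)/2i$ we have $\re\tr X^2=\tr X^*X-2\tr(\im X)^2$. So the second identity gives
\[ \partial_r\re\tr U_r=n_r+2(1-r^2)\tr(\im E)^2\geq n_r+2y_r^2,\qquad y_r:=|\epsilon_r|\sqrt{(1-r^2)/q}.\]
As $U_0=Y$ and $U_1=I$, it follows that $\int_0^1(n_r+2y_r^2)\,dr\leq2q$. This proves the first estimate. The second follows from
\[ r(1-r)n_r|\epsilon_r|\leq\frac{qr}{1+r}\sqrt{n_r}\,y_r\leq\frac q{4\sqrt2}\,(n_r+2y_r^2).\qedhere\]
\end{proof}

\begin{theorem}\label{thmA}
If $k$ satisfies {\rm(A)}, then \eqref{voit} defines a product measure for all $t,s\in C$. Its support is the same as for $\beta=0$.
\end{theorem}

\begin{proof}
Let $\xi=\int_0^1\xi_r\,dr$. Since $\int_0^1\epsilon_r\,dr=\chi$, the two lemmas give
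\[ |\xi\chi|\leq2q,\qquad |\dv_m\xi-2\alpha\chi|\leq q^2/\sqrt2 .\]
The flow of $\xi$ preserves $t$ and $s$, and $\xi\log\det M=2\chi$ is bounded. Hence the flow is complete on $\mathcal O$. Let $g\geq0$ be a continuous, compactly supported function of $(t,s,z)$ with $\int g\,dm=1$. It is invariant under the flow. Differentiating the change of variables formula for $\int g\chi\,dm$, we obtain
\[ \int g\,(\xi\chi+\chi\dv_m\xi)\,dm=0.\]
So $\sigma^2=\int g\chi^2dm$ satisfies $2\alpha\sigma^2\leq2q+q^2\sigma/\sqrt2$. If $\beta^2\sigma^2>2$, this gives $4\alpha<2q\beta^2+q^2|\beta|$, contrary to (A). Thus $\beta^2\sigma^2\leq2$.

The function $y\mapsto\cos\min(\sqrt y,\pi)$ is convex, non-increasing and at most $\cos\sqrt y$. Jensen's inequality therefore gives $\int g\cos(\beta\chi)\,dm\geq\cos\sqrt2>0$. As $z$ and $\chi$ are continuous in $(t,s,v,w)$, we conclude that
\[ \cos\sqrt2\int f(z)\,d\pi\ \leq\ \int f(z)\cos(\beta\chi)\,d\pi\ \leq\ \int f(z)\,d\pi\]
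for all $t,s\in C$ and all continuous $f\geq0$. Both assertions follow.
\end{proof}

\section{Bessel convolutions and a product formula of type $C_q$}\label{secB}

We first collect some facts on symmetric cones from \cite{FK}. Let $V$ be one of the following Euclidean Jordan algebras of rank $q$: the Hermitian matrices $H_q(\mathbb F)$ over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, with $d=\dim_{\mathbb R}\mathbb F$, or the Lorentz algebra $\mathbb R^{1,d+1}$, with $q=2$ and $d\in\mathbb N$. Its dimension is $n=q+\frac d2q(q-1)$. We write $e$ for the unit, $\Delta$ for the determinant, and $\langle x,y\rangle=\tr(x\circ y)$. Further, $\mathsf L(x)$ is multiplication by $x$, $\mathsf P(x)$ is the quadratic representation, and $\{x,y,z\}$ is the triple product. For matrices, $\mathsf P(x)y=xyx$ and $\{x,y,z\}=\frac12(xyz+zyx)$. Let $\Omega$ be the cone, $G$ the identity component of its linear automorphism group, and $K$ the stabilizer of $e$. The Peirce decomposition with respect to $y$ gives
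\begin{equation}\label{trace}
\Tr\bigl(\mathsf P(y)\mathsf L(h)\bigr)=\tfrac d2\tr y\,\langle y,h\rangle+\bigl(1-\tfrac d2\bigr)\langle y^2,h\rangle .
\end{equation}

The algebra generated by the polynomials and $\Delta^{-1}$ is the direct sum of irreducible $G$-modules $\mathcal P_\nu$. They are indexed by signatures $\nu\in\mathbb Z^q$, $\nu_1\geq\ldots\geq\nu_q$, and the polynomials correspond to partitions. The $K$-invariants in $\mathcal P_\nu$ are the multiples of the Jack polynomial $\Phi_\nu$. We write $\nu\subseteq\lambda$ if $\nu_i\leq\lambda_i$ for all $i$. By the Pieri rule, first order derivatives and multiplication by coordinates of $x^{-1}$ both map $\mathcal P_\nu$ into $\sum_i\mathcal P_{\nu-e_i}$.

In this section $k=(0,\kappa,\frac d2)$ with $\kappa\geq0$, and $\mu=\kappa+\frac d2(q-1)+\frac12$. The Bessel operator of index $\mu$ is the $V$-valued operator
\[ \mathcal Bf(x)=\sum_{i,j}\partial_i\partial_jf(x)\,\{c_i,x,c_j\}+\mu\nabla f(x),\]
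where $(c_i)$ is an orthonormal basis of $V$. Let $\mathcal V$ act on $\mathcal P_\nu$ by $1/(\mu)_\nu$, with the generalized Pochhammer symbol of the cone. The Bessel kernel $\mathcal I(\cdot,y)=\mathcal Ve^{\langle\cdot,y\rangle}$ satisfies $\mathcal B\,\mathcal I(\cdot,y)=y\,\mathcal I(\cdot,y)$ (\cite{FK}, Section XV.2). Equivalently, $\mathcal B\mathcal V=\mathcal V\nabla$. The Bessel translate of a polynomial or formal power series $f$ is
\begin{equation}\label{psi}
\Psi f(x,y)=\mathcal V_x\mathcal V_y\bigl[(\mathcal V^{-1}f)(x+y)\bigr]=\mathcal V_y\,e^{\langle y,\mathcal B_x\rangle}f(x).
\end{equation}
It is the unique solution of $\mathcal B_x\Psi f=\mathcal B_y\Psi f$ with $\Psi f(x,0)=f(x)$. It is symmetric in $x$ and $y$, and $\Psi$ commutes with $G$.

For $V=H_q(\mathbb F)$ and $\kappa$ as in (B), R\"osler's product formula for $\mathcal I$ (\cite{R1}, Section 3) says that
\begin{equation}\label{bessel}
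\Psi f(x,y)=\int f\bigl(x+y+x^{1/2}wy^{1/2}+y^{1/2}w^*x^{1/2}\bigr)\,d\pi_\mu(w).
\end{equation}
If $\mu=pd/2$ with an integer $p\geq q$, then $\pi_\mu$ is the law of the upper left $q\times q$ block of a Haar distributed element of $U(p,\mathbb F)$. If $\mu>d(q-\frac12)$, it is the probability measure proportional to $\Delta(I-w^*w)^{\mu-d(q-1/2)-1}dw$ on $\{w^*w<I\}$.

In the variables $a=\cosh2t$, the Heckman-Opdam Laplacian is a multiple of
\[ \mathcal L=\sum_i\Bigl((a_i^2-1)\partial_i^2+(2\kappa+1)a_i\partial_i+d\sum_{j\neq i}\frac{a_i^2-1}{a_i-a_j}\,\partial_i\Bigr).\]
It is symmetric for the weight $\varpi(a)=\prod_i|a_i^2-1|^{\kappa-1/2}\prod_{i<j}|a_i-a_j|^d$, and the $R_\lambda$ are orthogonal for this weight on $[-1,1]^q$. We have
\[ \mathcal LR_\lambda=E_\lambda R_\lambda,\qquad E_\lambda=\sum_i\lambda_i\bigl(\lambda_i+2\kappa+d(q-i)\bigr).\]
The degree-preserving part of $\mathcal L$ acts on $\Phi_\nu$ by $E_\nu$. The polynomial $R_\lambda$ is a combination of the $\Phi_\nu$ with $\nu\subseteq\lambda$, in which $\Phi_\lambda$ occurs; see \cite{BO}.

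\medskip
We now introduce the change of variables. For $A,B\in V$ with $\Sigma=A+B\in\Omega$, put $g=\mathsf P(\Sigma^{1/2})$ and
\begin{equation}\label{pencil}
Q(x)=g\bigl[\mathsf P(B+xe)\Sigma^{-1}-(B+xe)\bigr],\qquad X_\pm=-\tfrac14Q(\pm1).
\end{equation}
For matrices, $Q(x)=\Sigma^{1/2}(x+B)\Sigma^{-1}(x-A)\Sigma^{1/2}$. As $Q$ is a monic quadratic polynomial in the scalar $x$,
\[ Q(x)=(x^2-1)e-2(1+x)X_+-2(1-x)X_- .\]
Let $a,b$ be the spectra of $A,B$, and put $r=\prod_{i,j}(a_i+b_j)$. By Hua's identity,
\begin{equation}\label{hua}
y(x):=g\,Q(x)^{-1}=(xe-A)^{-1}-(xe+B)^{-1},\qquad \Delta(Q(x))=\prod_i(x-a_i)(x+b_i).
\end{equation}
It follows that $X_\pm\in\overline\Omega$ if $A,B\geq e$, and that exchanging $A$ and $B$ exchanges $X_+$ and $X_-$. In rank one, $A=\cosh2t$ and $B=\cosh2s$ give $X_+=\sinh^2t\cosh^2s$ and $X_-=\cosh^2t\sinh^2s$.

Let $\oint$ denote the sum of the residues at the points $a_i$. Then
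\begin{equation}\label{contour}
\oint Q(x)^{-1}=\Sigma^{-1},\qquad \oint xQ(x)^{-1}=g^{-1}A .
\end{equation}

\begin{lemma}\label{jacobian}
The map $(A,B)\mapsto(X_+,X_-)$ is a diffeomorphism of $\Omega^2$ onto an open subset of $V^2$. Its Jacobian is a constant multiple of $r^d\Delta(\Sigma)^{1-d(q+1)/2}$.
\end{lemma}

\begin{proof}
The map is injective by \eqref{contour}, so it suffices to compute the Jacobian. Write $Q=x^2+xQ_1+Q_0$. For matrices, $Q=(x+Z')(x-Z)$ with $Z=\Sigma^{-1/2}A\Sigma^{1/2}$ and $Z'=\Sigma^{1/2}B\Sigma^{-1/2}$. On $M_q(\mathbb F)^2$, the Jacobian of $(Z,Z')\mapsto(Q_1,Q_0)$ is the determinant of $H\mapsto Z'H+HZ$, which is $r^d$. Pass to the coordinates $\Sigma=Z'+Z^*$ and $S=\Sigma Z$. This gives a factor $\Delta(\Sigma)^{-dq}$, and
\[ Q_1=\Sigma-Z-Z^*,\qquad Q_0=Z^*Z-S.\]
The pairs $(Q_1,-Q_0)$ and $(\Sigma,S)$ have the same skew-Hermitian parts. So restriction to Hermitian pairs does not change the Jacobian. Finally, $S=gA$ gives the factor $\Delta(\Sigma)^{n/q}$.

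In a Lorentz algebra, $A$ and $B$ lie in a subalgebra $H_2(\mathbb R)$. The differential splits into the one for this subalgebra and $d-1$ equal normal blocks. So the logarithm of the Jacobian is affine in $d$, and the formula follows from the matrix cases $d=1,2$.
\end{proof}

Let $\underline a$ be the element with spectrum $a$ in a fixed Jordan frame. For $f\in\mathcal S$ put $f^\sharp(x)=f(\spec(e+2x))$, and define
\begin{equation}\label{T}
Tf(a,b)=r^{d/2}\int_K\Psi f^\sharp(X_+,X_-)\,\Delta(\Sigma)^{-dq/2}\,dv,\qquad A=\underline a,\quad B=v\underline b .
\end{equation}
The measure $r^{d/2}\Delta(\Sigma)^{-dq/2}dv$ has mass one. Indeed, after expanding $\Delta(\Sigma)^{-dq/2}$ by the binomial series of the cone, this is Stanley's Cauchy identity for Jack polynomials \cite{St}. The function $Tf$ is analytic on the convex set where all $a_i+b_j>0$, and
\[ Tf(a,b)=Tf(b,a),\qquad Tf(a,\mathbf 1)=f(a),\quad\text{where }\mathbf 1=(1,\ldots,1).\]

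\begin{lemma}\label{wave}
For all $f\in\mathcal S$ we have $\mathcal L_aTf=\mathcal L_bTf$.
\end{lemma}

\begin{proof}
We work on the set $A,B>e$ in the coordinates $X_\pm$. Put
\[ \mathcal D=\langle\Sigma,\mathcal B_{X_+}-\mathcal B_{X_-}\rangle,\qquad
dm=\vartheta\,\bigl(\Delta(X_+)\Delta(X_-)\bigr)^{\mu-n/q}dX_+dX_-,\]
where $\vartheta=\Delta(\Sigma)^{d/2-1}r^{-d/2}$. By Lemma \ref{jacobian} and \eqref{hua}, the image of $m$ under $(a,b)$ is a multiple of $\varpi(a)\varpi(b)\,da\,db$, and $Tf$ is the conditional expectation of $\Psi f^\sharp$ given $(a,b)$. Also $\mathcal D\Psi f^\sharp=0$. We shall show that $\mathcal D$ is symmetric with respect to $m$, and that it acts as $2(\mathcal L_a-\mathcal L_b)$ on functions of $(a,b)$. The lemma then follows by pairing with test functions of $(a,b)$ and by analyticity.

\smallskip\noindent\emph{Symmetry.}
For constant $c\in V$, the function $\langle c,\mathcal B\phi\rangle$ is the divergence of the vector field $\{X,\nabla\phi,c\}$ with respect to $\Delta(X)^{\mu-n/q}dX$. This holds because $X\mapsto\{X,u,c\}$ has trace $\frac nq\langle u,c\rangle$ and $\langle X^{-1},\{X,u,c\}\rangle=\langle u,c\rangle$. The map $c\mapsto\{X,\nabla\phi,c\}$ belongs to the Lie algebra $\mathfrak g$ of $G$. Hence $\mathcal D$ is in divergence form with respect to $m$ provided that
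\begin{equation}\label{piola}
\sum_j\partial_{Yc_j}\langle c_j,\vartheta\Sigma\rangle=0\qquad\text{for all }Y\in\mathfrak g,
\end{equation}
where $\partial$ is the derivative in either of the variables $X_\pm$.

We have $\partial_cQ(x)=l(x)c$ with $l(x)=-2(1\pm x)$. By \eqref{contour},
\[ \partial_c\Sigma=\mathsf P(\Sigma)\oint l\,\mathsf P(Q^{-1})c=\oint l\,g\,\mathsf P(y)g^{-1}c .\]
The symmetric part of $g^{-1}Yg\in\mathfrak g$ is $\mathsf L(h)$ with $h=g^{-1}Y\Sigma$. Put $\omega=\tr y=\sum_i(x-a_i)^{-1}-\sum_j(x+b_j)^{-1}$. Then \eqref{trace} gives
\[ \sum_j\langle c_j,\partial_{Yc_j}\Sigma\rangle=\tfrac d2\oint\omega\,l\,\langle y,h\rangle+\bigl(1-\tfrac d2\bigr)\oint l\,\langle y^2,h\rangle .\]
Let a dot denote $\partial_{Y\Sigma}$. The second residue sum is $\langle\Sigma^{-1},\dot\Sigma\rangle=\partial_{Y\Sigma}\log\Delta(\Sigma)$. In the first one,
\[ l\,\langle y,h\rangle=\partial_{Y\Sigma}\log\Delta(Q(x))=-\sum_i\frac{\dot a_i}{x-a_i}+\sum_j\frac{\dot b_j}{x+b_j},\]
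so that sum is $\sum_{i,j}(\dot a_i+\dot b_j)/(a_i+b_j)=\partial_{Y\Sigma}\log r$. The total is $-\partial_{Y\Sigma}\log\vartheta$, which proves \eqref{piola}.

\smallskip\noindent\emph{Action on the roots.}
Let $u_1,\ldots,u_{2q}$ be the roots $a_i$ and $-b_j$, assumed distinct. Give them the signs $\varepsilon=1$ and $\varepsilon=-1$ respectively, so that $\omega=\sum\varepsilon_i/(x-u_i)$. Put $2\,\mathcal G(\phi,\psi)=\mathcal D(\phi\psi)-\phi\mathcal D\psi-\psi\mathcal D\phi$ and $\Lambda_x=\log\Delta(Q(x))=\sum\log(x-u_i)$. We have $\nabla_{X_\pm}\Lambda_x=-2(1\pm x)Q(x)^{-1}$ and
\[ (1+x)(1+\tilde x)X_+-(1-x)(1-\tilde x)X_-=\frac{(\tilde x^2-1)Q(x)-(x^2-1)Q(\tilde x)}{2(x-\tilde x)} .\]
Since $g^{-1}Q(x)=y(x)^{-1}$, it follows that
\[ \mathcal G(\Lambda_x,\Lambda_{\tilde x})=2\,\frac{(\tilde x^2-1)\omega(\tilde x)-(x^2-1)\omega(x)}{x-\tilde x}=2\sum_i\frac{\varepsilon_i(u_i^2-1)}{(x-u_i)(\tilde x-u_i)} .\]
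Hence $\mathcal G(u_i,u_j)=2\varepsilon_i(u_i^2-1)\delta_{ij}$. The Hessian of $\log\Delta$ at $Q$ is $-\mathsf P(Q^{-1})$. So the case $\tilde x=x$ and \eqref{trace} give
\[ \mathcal D\Lambda_x=-d\,\omega\bigl((x^2-1)\partial_x\Lambda_x-2qx\bigr)+(2-d)\,\partial_x\bigl((x^2-1)\omega\bigr)-4\mu x\omega .\]
Taking the residue at $u_i$, we find
\[ \mathcal Du_i=2\varepsilon_i(2\kappa+1)u_i+d(u_i^2-1)\sum_{j\neq i}\frac{\varepsilon_i+\varepsilon_j}{u_i-u_j}.\]
These are the coefficients of $2(\mathcal L_a-\mathcal L_b)$.
\end{proof}

In higher rank, one second order equation does not determine $Tf$ from its values at $b=\mathbf 1$, because the eigenvalues $E_\nu$ are not distinct. A further argument is needed.

\begin{proposition}\label{TR}
For every partition $\lambda$ we have $TR_\lambda(a,b)=R_\lambda(a)R_\lambda(b)$.
\end{proposition}

\begin{proof}
Both sides are continuous in $\kappa$, so we may take $\kappa$ irrational. Then $E_\nu=E_{\nu'}$ implies $|\nu|=|\nu'|$.

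\smallskip\noindent\emph{Step 1: $TR_\lambda$ is a polynomial.}
By equivariance,
\[ \Psi R_\lambda^\sharp(X_+,X_-)=\Psi(R_\lambda^\sharp\circ g)(g^{-1}X_+,g^{-1}X_-).\]
As a function of $(\Sigma,x)$, the kernel $\Phi_\nu(gx)$ lies in $\mathcal P_\nu\otimes\mathcal P_\nu$. So by \eqref{pencil}, the expression above is a finite sum of terms $p(A+B)\,p'(\Sigma^{-1},B)$, with $p\in\bigoplus_{\nu\subseteq\lambda}\mathcal P_\nu$ and $p'$ a polynomial. Let $b$ be near $[-1,1]^q$ and let all $a_i$ be large. Then $\Sigma^{-1}$ and $r^{d/2}\Delta(\Sigma)^{-dq/2}$ are convergent power series in the coordinates of $A^{-1}$. By the Pieri rule,
\begin{equation}\label{laurent}
TR_\lambda(a,b)=\sum_{\nu\subseteq\lambda}\Phi_\nu(a)\psi_\nu(b),
\end{equation}
where the sum runs over signatures and is grouped by degree.

Integrate \eqref{laurent} against $R_{\nu'}(b)\varpi(b)$ over $[-1,1]^q$. By Lemma \ref{wave}, the result is annihilated by $\mathcal L_a-E_{\nu'}$. If it is not zero, its leading homogeneous part shows that $E_{\nu'}=E_\nu$ for some $\nu\subseteq\lambda$, so $|\nu'|\leq|\lambda|$. Thus $TR_\lambda$ is a polynomial of degree at most $|\lambda|$ in $b$, and by symmetry also in $a$. Using \eqref{laurent}, symmetry, Lemma \ref{wave} and the value at $b=\mathbf 1$, we obtain
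\begin{equation}\label{coeff}
TR_\lambda=\sum c_{\nu\nu'}R_\nu\otimes R_{\nu'},\qquad \sum_{\nu'}c_{\nu\nu'}=\delta_{\nu\lambda},
\end{equation}
where only partitions $\nu,\nu'\subseteq\lambda$ with $E_\nu=E_{\nu'}$ occur.

\smallskip\noindent\emph{Step 2: $T\mathcal L=\mathcal L_aT$.}
Suppose not. Then for some multi-index $j$, the operator
\[ \Theta f=\partial_b^j(T\mathcal Lf-\mathcal L_aTf)\big|_{b=\mathbf 1}\]
on $\mathcal S$ is non-zero. At $b=\mathbf 1$ we have $X_+=\frac12(\underline a-e)$ and $X_-=0$. By \eqref{psi}, the $y$-derivatives of $\Psi$ at $y=0$ are differential operators in $x$. Hence there is an $N_0$ with the following property: if $a$ has distinct entries $>1$ and $f$ is a product of $N_0$ elements of $\mathcal S$ vanishing at $a$, then $\Theta f(a)=0$. So all $N_0$-fold commutators of $\Theta$ with multiplication operators vanish. This means that $\Theta$ is a differential operator with polynomial coefficients in the elementary symmetric functions $\mathsf e_1,\ldots,\mathsf e_q$. Let $\Theta_0\neq0$ be its homogeneous part of highest degree $-N$. By Step 1, $N\geq0$.

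Call $\lambda$ generic if the numbers $E_{\lambda-m}$, for $m\in\mathbb N_0^q$ with $|m|\leq N$, are distinct. This excludes finitely many hyperplanes. For generic $\lambda$, \eqref{coeff} shows that $TR_\lambda-R_\lambda\otimes R_\lambda$ has degree less than $|\lambda|-N$ in $a$. Hence $\Theta_0\Phi_\lambda=0$.

Put $\mathsf e^\lambda=\prod_i\mathsf e_i^{\lambda_i-\lambda_{i+1}}$. Then $\Theta_0\mathsf e^\lambda=\sum_mp_m(\lambda)\,\mathsf e^{\lambda+m}$, with finitely many non-zero polynomials $p_m$. The lexicographically leading term of $\Phi_\lambda$ is a multiple of $\mathsf e^\lambda$. So the polynomial $p_m$ with the lexicographically largest $m$ vanishes at all generic partitions. This is a contradiction.

\smallskip
By Step 2, only terms with $E_\nu=E_{\nu'}=E_\lambda$ occur in \eqref{coeff}. Then $|\nu|=|\nu'|=|\lambda|$, and so $\nu=\nu'=\lambda$.
\end{proof}

\begin{theorem}\label{thmB}
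Let $k$ satisfy {\rm(B)} and let $t,s\in C$. For $v\in U(q,\mathbb F)$, let $X_\pm$ be given by \eqref{pencil} with $A=\cosh2\underline t$ and $B=v\cosh2\underline s\,v^*$. Define $z\in C$ by
\[ \sinh^2z=\spec\bigl(X_++X_-+X_+^{1/2}wX_-^{1/2}+X_-^{1/2}w^*X_+^{1/2}\bigr).\]
Then a product measure is given by
\[ (\delta_t*\delta_s)(f)=\prod_{i,j}(\cosh2t_i+\cosh2s_j)^{d/2}\iint\frac{f(z)}{\Delta(A+B)^{dq/2}}\,dv\,d\pi_\mu(w).\]
\end{theorem}

\begin{proof}
By Proposition \ref{TR}, \eqref{bessel} and Lemma \ref{reduce}, only the bound on the support remains to be shown. The matrix $Q(x)$ is non-singular for real $x\notin[-b_1,a_1]$, and hence positive definite there. So the affine function $Q(x)-(x-a_1)(x+b_1)e$ is positive semidefinite on $[-b_1,a_1]$. At $x=\pm1$ this gives $X_+^{1/2}\leq\sinh t_1\cosh s_1$ and $X_-^{1/2}\leq\cosh t_1\sinh s_1$. Therefore $\sinh z_1\leq\sinh(t_1+s_1)$.
\end{proof}

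\section{Continuation of the product formula in rank two}\label{secC}

Now let $q=2$ and $k=(0,k_2,k_3)$. Fix $t,s$ in the interior of $C$, and put $a=\cosh2t$, $b=\cosh2s$. Let $\sigma_\kappa$ be the probability measure proportional to $(1-\theta^2)^{\kappa-1}d\theta$ on $[-1,1]$. We first evaluate \eqref{T} for $V=\mathbb R^{1,d+1}$, where $d=2k_3\geq2$ is an integer and $k_2>\frac12$. Let $(x,y)$ be the Lorentz form, so that $(x,x)=\Delta(x)$ and $(e,x)=\frac12\tr x$.

\smallskip\noindent\emph{The Bessel translation.}
For $u\in\Omega$ one has the Weber-type formula
\begin{equation}\label{weber}
\Psi(e^{\langle u,\cdot\rangle})(x,y)=e^{\langle u,x+y\rangle}\,\mathcal I(\mathsf P(u)x,y).
\end{equation}
By equivariance it suffices to check this for $u=e$. Then $\mathcal B_x$ maps the right side to $e^{\tr(x+y)}\bigl((x+y+\mu e)\mathcal I+2x\circ\nabla_x\mathcal I\bigr)$. This is symmetric in $x$ and $y$, because $\mathcal I(hx,y)=\mathcal I(x,h^*y)$ for $h\in G$.

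Write $\mathcal I(x,e)=\phi(x_1,x_2)$ with $x_1=\tr x$ and $x_2=\Delta(x)$. The Bessel equation becomes
\[ \phi_{11}=x_2\phi_{22}+(k_2+\tfrac12)\phi_2,\qquad x_1\phi_{11}+2x_2\phi_{12}+\mu\phi_1=\phi .\]
The second equation gives $\phi(x_1,0)={}_0F_1(\mu;x_1)$. The first is the Euler-Poisson-Darboux equation, so
\[ \phi=\int{}_0F_1(\mu;x_1+2\theta\sqrt{x_2})\,d\sigma_{k_2}(\theta).\]
This is a special case of a known formula for Bessel functions of type $B_2$; see \cite{De}, \cite{AD}, \cite{A}. Put $\delta=\sqrt{\Delta(X_+)\Delta(X_-)}$ and
\[ \tau=(X_+,X_-)-\theta\delta,\qquad \mathcal C(\ell)=4(\ell,X_+)(\ell,X_-)-2\tau(\ell,\ell).\]
Then \eqref{weber} becomes
\[ \Psi(e^{(\ell,\cdot)})(X_+,X_-)=e^{(\ell,X_++X_-)}\int{}_0F_1\bigl(\mu;\tfrac14\mathcal C(\ell)\bigr)\,d\sigma_{k_2}(\theta).\]
For $|\theta|<1$ we have $\tau>0$. In a Lorentz frame adapted to $X_\pm$,
\[ \mathcal C(\ell)=2\delta(1+\theta)\ell_0^2+2\delta(1-\theta)\ell_1^2+2\tau(\ell_2^2+\ldots+\ell_{d+1}^2).\]
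Let $\mathcal C^*$ be the dual quadratic form. By Poisson's integral for ${}_0F_1$, the number $\Psi f(X_+,X_-)$ is the expectation of $f(X)$ for $X=X_++X_-+\xi$. Here $\theta$ has law $\sigma_{k_2}$, and given $\theta$, the vector $\xi$ has density proportional to $(1-\mathcal C^*(\xi))_+^{k_2-3/2}$.

\smallskip\noindent\emph{The integral over $K$.}
Put $p_1=(a_1+b_1)(a_2+b_2)$ and $p_2=(a_1+b_2)(a_2+b_1)$. Then $p_1<p_2$ and $r=p_1p_2$. Under Haar measure, the law of $\Delta(\Sigma)$ is the affine image of $\sigma_{k_3}$ on $[p_1,p_2]$. Hence under the weighted measure in \eqref{T}, the variable $\eta=r/\Delta(\Sigma)$ has this same law. From $-g^{-1}Q(0)=(\Delta(B)A+\Delta(A)B)/\Delta(\Sigma)$ one finds
\[ \eta=a_1a_2+b_1b_2-\tr Q(0).\]
The quartic $\Delta(Q(x))$ depends only on $(a,b)$. It follows that the quantities
\begin{equation}\label{const}
\Delta(X_\pm),\qquad (e,X_\pm)-\eta/8,\qquad (X_+,X_-)+\eta/8
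\end{equation}
are constant. So the Gram matrix $\Gamma$ of $(e,X_+,X_-)$ is affine in $\eta$. After a constant change of basis, it runs through the pencil of symmetric matrices which represent the quartic in the basis $x^2,x,1$. Each factorization of the quartic into monic quadratics $q_1q_2$ gives a singular member of the pencil, with $\tr Q(0)=q_1(0)+q_2(0)$. Therefore $\det\Gamma$ is a positive constant times $\eta(\eta-p_1)(p_2-\eta)$.

\smallskip
Let $\xi'$ be the component of $\xi$ in the span of $e,X_+,X_-$, and put $\varrho=\mathcal C^*(\xi-\xi')$. The orthogonal complement of the span has dimension $d-1$. So given $(\eta,\theta)$, the pair $(\xi',\varrho)$ has density proportional to
\begin{equation}\label{dirichlet}
\bigl(1-\mathcal C^*(\xi')-\varrho\bigr)_+^{k_2-3/2}\,\varrho_+^{k_3-3/2}.
\end{equation}
With $X'=X_++X_-+\xi'$ we have $(e,X)=(e,X')$ and $(X,X)=(X',X')-2\tau\varrho$. These two numbers determine $z\in C$ through $\sinh^2z=\spec X$.

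The dimension now enters only through the exponents. So this description defines a probability measure $m_k$ on $C$, the law of $z$, for all real $k_2,k_3>\frac12$. Its support does not depend on $k$.

\begin{proposition}\label{large}
For $k_2,k_3>\frac12$, the measure $m_k$ is a product measure.
\end{proposition}

\begin{proof}
For $f\in\mathcal S$, the average of $f^\sharp(X)$ under \eqref{dirichlet} is a polynomial in $\tau$ and the entries of $\Gamma$, with coefficients rational in $k$. So it is a polynomial in $\theta$ and $\eta$, and $\int f(\cosh2z)\,dm_k$ is rational in $k$. By Proposition \ref{TR}, the product formula for $R_\lambda$ holds when $2k_3=2,3,\ldots$. Hence it holds for all $k_3>\frac12$. For $k=(0,2,1)$, the measure $m_k$ must be that of Theorem \ref{thmB}, which gives the bound on the support. Now apply Lemma \ref{reduce}.
\end{proof}

When one multiplicity drops below $\frac12$, the continuation of \eqref{dirichlet} is no longer a measure. Positivity can be restored by one integration, for which we use the following lemma.

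\begin{lemma}\label{landau}
Let $F_0,F_1>0$ and $1>c_1\geq c_2\geq c_3\geq0$ be semialgebraic functions on a semialgebraic set $S\subseteq\mathbb R^N$. Let $\beta_1,\beta_2,\beta_3$ be affine functions of $\kappa$ with rational coefficients, whose partial sums $B_j=\beta_1+\ldots+\beta_j$ are positive on $(0,1)$. For $\frac12<\kappa<1$ and bounded measurable $\phi$ put
\[ I_\kappa(\phi)=\int_S\phi\,F_0F_1^\kappa\int h\,d\sigma_{\kappa-1/2},\qquad h(x)=\prod_j(1-c_jx)^{-\beta_j}.\]
Suppose that $I_\kappa(1)$ is finite and extends analytically to $(0,1)$. Then $I_\kappa(\phi)$ extends analytically to $(0,1)$, and each $I_\kappa$ is a finite positive measure on $S$.
\end{lemma}

\begin{proof}
Comparing moments, one verifies that
\[ \int h\,d\sigma_{\kappa-1/2}=\int h\,d\sigma_{\kappa+1/2}+\frac1{4\kappa(\kappa+1)}\int h''\,d\sigma_{\kappa+3/2}.\]
Put $w_j=c_j/(1-c_jx)$ and $w_4=0$. The $w_j$ are non-increasing in $j$, and
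\[ h''/h=\Bigl(\sum_jB_j(w_j-w_{j+1})\Bigr)^2+\sum_jB_j(w_j^2-w_{j+1}^2).\]
So $I_\kappa(\phi)$ is a finite sum $\sum_ng_n(\kappa)\int\phi\,H_nH^\kappa$ of integrals over $S\times(-1,1)$. Here $H_n\geq0$ and $H>0$ are semialgebraic, and the $g_n$ are positive and analytic on $(0,1)$.

The set of real $\kappa$ with $\int H_nH^\kappa<\infty$ is open. Indeed, by resolution of singularities (see \cite{BM}) convergence reduces to that of finitely many monomial integrals. Let $(\kappa_0,1)$ be the largest subinterval of $(0,1)$ on which all these integrals converge. On it they are analytic, so for $\phi=1$ the sum equals the given extension of $I_\kappa(1)$. If $\kappa_0>0$, Fatou's lemma shows that they all converge at $\kappa_0$. By openness they then converge below $\kappa_0$, a contradiction.
\end{proof}

\begin{theorem}\label{thmC}
If $k$ satisfies {\rm(C)}, then product measures exist for all $t,s\in C$.
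\end{theorem}

\begin{proof}
By Lemma \ref{reduce} and Proposition \ref{large}, we may assume that $t,s$ are interior points, that one multiplicity is rational and $>\frac12$, and that the other one, $\kappa$, lies in $(0,1)$.

We first rewrite $m_k$ for $k_2,k_3>\frac12$. Put $(X_1,X_2,X_3)=(X_+,X_-,X)$. Let $J$ be the $3\times3$ matrix with zero diagonal and all other entries $1$, and let
\[ G_2=\bigl[(X_i,X_j)\bigr]-\tau J,\qquad G_3=\bigl[(e,X_i)(e,X_j)-(X_i,X_j)\bigr].\]
Passing to the basis $X_+,X_-,\xi$ and taking Schur complements gives
\[ \det G_2=2\tau\delta^2(1-\theta^2)\bigl(1-\mathcal C^*(\xi')-\varrho\bigr),\qquad \det G_3=2\tau\varrho\det\Gamma .\]
Use the six coordinates $\eta$, $\tau$, $(e,X)$, $(X_+,X)$, $(X_-,X)$, $(X,X)$. The normalization of \eqref{dirichlet} contributes the factor $(\tau(1-\theta^2))^{-1/2}$, and the Jacobian contributes $\tau^{-1}(\det\Gamma)^{-1/2}$. All powers of $1-\theta^2$ and $\det\Gamma$ cancel. So $m_k$ is the normalized image of the measure with density
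\begin{equation}\label{gram}
(\det G_2)^{k_2-3/2}\,(\det G_3)^{k_3-3/2}\,\tau^{3/2-k_2-k_3}\,\eta^{1-k_3}
\end{equation}
on $\{G_2>0,\ G_3>0,\ \eta>0\}$. By the beta and Dirichlet integrals, the total mass of \eqref{gram} is
\begin{equation}\label{mass}
\frac{\Gamma(k_2)\Gamma(k_3)\Gamma(k_2-\frac12)\Gamma(k_3-\frac12)}{\Gamma(k_2+\frac12)\Gamma(k_3+\frac12)\Gamma(k_2+k_3+\frac12)}
\end{equation}
times the exponential of an affine function of $k$.

We need one observation on pencils. Let $H=pp^T-G$ with $p\in\mathbb R^3$ and $G>0$, and suppose that $H-\tau J>0$ for some $\tau>0$. The matrix $J$ has signature $(1,2)$, and $H$ has at least two negative eigenvalues. Simultaneous diagonalization therefore shows that
\begin{equation}\label{roots}
\det(H-\tau J)=2(\tau-\tau_0)(\tau-\tau_1)(\tau_2-\tau),\qquad 0<\tau_0\leq\tau_1<\tau_2,
\end{equation}
and that $H-\tau J>0$ exactly for $\tau_1<\tau<\tau_2$.

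\smallskip\noindent\emph{The case $\kappa=k_2$.}
Integrate first in $\tau$, with the other coordinates fixed. Then $G_3$ and $z$ are constant, and \eqref{roots} applies to $G_2$. Up to a factor independent of $\tau$, the integrand is
\[ \bigl((\tau-\tau_1)(\tau_2-\tau)\bigr)^{k_2-3/2}\,(\tau-\tau_0)^{k_2-3/2}\,\tau^{3/2-k_2-k_3}.\]
Map $[\tau_1,\tau_2]$ affinely onto $[-1,1]$, with $\tau_1\mapsto1$. This gives the form required in Lemma \ref{landau}, with $c_3=0$ and partial sums $\frac32-k_2,\ k_3,\ k_3$.

\smallskip\noindent\emph{The case $\kappa=k_3$.}
Integrate first along the lines on which $G_2$ and $(e,X)$ are constant. Then $z$ is constant. By \eqref{const}, $\eta=8(\tau_*-\tau)$ with a constant $\tau_*$, and the products of $e'=e+X\in\Omega$ with $e',X_1,X_2,X_3$ are constant. Hence
\[ G_3'=\Bigl[\frac{(e',X_i)(e',X_j)}{(e',e')}-(X_i,X_j)\Bigr]=pp^T-G_2-\tau J\]
with a constant vector $p$. The Gram matrices of $(e,X_1,X_2,X_3)$ and $(e',X_1,X_2,X_3)$ are congruent under a unimodular matrix. So $\det G_3=(e',e')\det G_3'$, and $G_3>0$ if and only if $G_3'>0$. Now \eqref{roots} applies to $G_3'$, and $\tau_2<\tau_*$ because $\eta\geq p_1$. Substitute $\zeta=1/(\tau_*-\tau)$, and let $\zeta_j$ correspond to $\tau_j$. The integrand becomes a multiple of
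\[ \bigl((\zeta-\zeta_1)(\zeta_2-\zeta)\bigr)^{k_3-3/2}\,(\zeta-\zeta_0)^{k_3-3/2}\,(\zeta-1/\tau_*)^{3/2-k_2-k_3}\,\zeta^{k_2-k_3},\]
where $0<1/\tau_*<\zeta_0\leq\zeta_1$. This again has the required form, with partial sums $\frac32-k_3,\ k_2,\ k_3$.

\smallskip
In both cases $c_1<1$ on almost every line, since otherwise the total mass would be infinite for $\frac12<\kappa<1$. The number $I_\kappa(1)$ is the total mass divided by $\sqrt\pi\,\Gamma(\kappa-\frac12)/\Gamma(\kappa)$. By \eqref{mass}, it extends to a positive analytic function on $(0,1)$. Lemma \ref{landau} therefore continues $m_k$ to probability measures for $0<\kappa<1$. They are carried by the same compact set, and their moments are analytic in $\kappa$. The product formula for the $R_\lambda$ persists by analytic continuation, and Lemma \ref{reduce} completes the proof.
\end{proof}

The substitution $t\mapsto(t_1+t_2,\,t_1-t_2)$ carries the roots with multiplicities $(0,k_2,k_3)$ to those with multiplicities $(k_3,0,k_2)$. So a positive product formula also holds for $q=2$ and $k=(k_1,0,k_3)$ with $\max(k_1,k_3)\geq\frac12$.

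\section{The associated hypergroup algebras}\label{hyper}

We refer to \cite{J} for hypergroups. Consider a commutative, associative and weakly continuous convolution of measures on $C$ with unit $\delta_0$, for which each $\delta_t*\delta_s$ is a compactly supported probability measure. It defines a hypergroup with the identity as involution if two further conditions hold: the support of $\delta_t*\delta_s$ is continuous in $(t,s)$ for the Hausdorff metric, and it contains $0$ exactly when $t=s$. Put
\[ d\omega_k(t)=\prod_i(\sinh t_i)^{2k_1}(\sinh2t_i)^{2k_2}\prod_{i<j}(\cosh2t_i-\cosh2t_j)^{2k_3}\,dt .\]
Our main theorem is the following.

\begin{theorem}\label{main}
Let $k\geq0$ satisfy {\rm(A)}, {\rm(B)} or {\rm(C)}.
\begin{enumerate}
\item[\rm(1)] For all $t,s\in C$, the product formula \eqref{PF} holds with a unique probability measure $\delta_t*\delta_s$ on $\{z\in C: z_1\leq t_1+s_1\}$. These measures define a commutative, associative and weakly continuous convolution of bounded measures on $C$, with unit $\delta_0$.
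\item[\rm(2)] The translations $f\mapsto(\delta_t*\delta_{(\cdot)})(f)$ preserve $\omega_k$. They are contractions of $L^p(C,\omega_k)$ for $1\leq p\leq\infty$.
\item[\rm(3)] In the cases {\rm(A)} and {\rm(B)}, and in case {\rm(C)} with $k_2,k_3>\frac12$, the pair $(C,*)$ is a commutative hypergroup. Its involution is the identity and $\omega_k$ is a Haar measure.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Existence is contained in Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, and continuity in Lemma \ref{reduce}. Commutativity, associativity and the unit property follow by testing against the Jacobi polynomials.

(2) We follow the proof of Theorem 5.2 in \cite{R2}. By \eqref{PF} and Opdam's inversion theorem \cite{O}, translation by $t$ multiplies the hypergeometric transform of $f\in C_c^\infty(\mathbb R^q)^W$ by $F(\lambda,k;t)$. This factor is real for $\lambda\in i\mathbb R^q$. By the Plancherel theorem, the translation is symmetric with respect to $\omega_k$. A symmetric Markov kernel preserves the measure and contracts every $L^p$.

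(3) In case (A), the supports are those of R\"osler's hypergroup with $\beta=0$, by Theorem \ref{thmA}.

In case (B), the support is the image of the compact set $U(q,\mathbb F)\times{\rm supp}\,\pi_\mu$ under a map which is jointly continuous in $(t,s,v,w)$. So it is continuous in $(t,s)$. The matrix in Theorem \ref{thmB} equals $S^*S+X_-^{1/2}(I-w^*w)X_-^{1/2}$ with $S=X_+^{1/2}+wX_-^{1/2}$. If it vanishes, then $X_+=X_-$. So $Q$ is even, and $t=s$ by \eqref{hua}. Conversely, for $t=s$ the choice $v=I$, $w=-I$ gives $z=0$.

In case (C), realize $e,X_+,X_-$ in $\mathbb R^{1,2}$. Rescale $\eta$ to $[-1,1]$, and write $\xi'$ as the image of a point of the unit ball under the square root of $\mathcal C$. Then $m_k$ is the image of a measure of full support on a fixed compact set. The map is independent of $k$ and extends continuously to all $t,s\in C$. By Lemma \ref{reduce}, the supports for $k_2,k_3>\frac12$ are therefore the same as for $k=(0,2,1)$, which belongs to (B).
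\end{proof}

In the remaining part of (C) we have not verified the two conditions on the supports. For the hypergroups in (3), the proofs of Lemma 5.3 and Theorem 5.4 in \cite{R2} apply unchanged, since they do not use the explicit form of the convolution. Thus the characters are the functions $F(i\lambda,k;\cdot)$ with $\overline\lambda\in W\lambda$ and $\im\lambda$ in the convex hull of $W\rho$. The underlying boundedness criterion is proved for all root systems in \cite{NPP}.

Finally, we turn to the rational theory. It is conjectured that the Bessel functions $J_k$ of Dunkl theory have a positive product formula for all $k\geq0$; see the introduction of \cite{R1}. For $B_2$ we obtain the following.

\begin{corollary}
Let $k$ be a non-negative multiplicity on $B_2$ with at least one value $\geq\frac12$. Then for all $t,s\in C$ there is a compactly supported probability measure $m_{t,s}$ on $C$ such that
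\[ J_k(\lambda,t)J_k(\lambda,s)=\int_CJ_k(\lambda,z)\,dm_{t,s}(z)\qquad\text{for all }\lambda\in\mathbb C^2.\]
\end{corollary}

\begin{proof}
As $\epsilon\downarrow0$, we have $F(\lambda/\epsilon,k;\epsilon z)\to J_k(\lambda,z)$ locally uniformly \cite{dJ}. By Theorem \ref{main}(1), the images of $\delta_{\epsilon t}*\delta_{\epsilon s}$ under $z\mapsto z/\epsilon$ are carried by a fixed compact set. Any weak limit point has the required property.
\end{proof}

\end{document}
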